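\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact range of generic uniqueness for mixed-unitary decompositions of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed-unitary channel on $d\times d$ matrices is a convex combination of unitary conjugations. We determine how many unitaries can be identified from such a channel. Almost every mixture of $r$ unitaries has no other decomposition with at most $r$ terms if $r\leq d^2-3$, and it has a continuum of them if $r\geq d^2-2$. For $d\geq3$ and $r\leq d^2/2$, almost every mixture has no other decomposition of any length. The previously known uniqueness condition applies only for $r\leq d$. In the main proof all unitaries collide at the identity, which reduces the question to an explicitly solvable commutator equation.
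\end{abstract}

\section{Introduction}

\subsection{Basic definitions}
Let $M_d$ be the space of complex $d\times d$ matrices, $d\geq2$, and put $D=d^2-1$. A linear map $\Phi:M_d\to M_d$ is a {\em mixed-unitary channel} if
\begin{equation}\label{eq:dec}
\Phi(Y)=\sum_{k=1}^r p_kU_kYU_k^*,
\end{equation}
where $U_1,\dots,U_r$ are unitary and $p_1,\dots,p_r$ are positive numbers with sum $1$. We call \eqref{eq:dec} a {\em decomposition of length $r$}. The least possible length is the {\em mixed-unitary rank} of $\Phi$.

Reordering the terms or multiplying some $U_k$ by a phase does not change $\Phi$. Decompositions related in this way are regarded as equal. Decomposition \eqref{eq:dec} is {\em unique} if $\Phi$ has no other decomposition of length at most $r$. It is {\em strongly unique} if, in every decomposition of $\Phi$ of any length, each unitary is a multiple of some $U_k$, and the weights of the multiples of $U_k$ add up to $p_k$.

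Mixed-unitary channels describe a quantum system that undergoes one of several reversible evolutions, chosen at random. They are exactly the channels that can be perfectly corrected with classical information obtained from the environment \cite{GW}. For $d=2$ every unital channel is mixed unitary. This fails for $d\geq3$ \cite{LS}, and recognizing mixed-unitary channels is NP-hard \cite{LW}. Process tomography yields $\Phi$ but not the terms of \eqref{eq:dec}. Whether the individual evolutions and their probabilities can be inferred from it is therefore a question of uniqueness.

\begin{definition}
Let $\mu$ be the product of Lebesgue measure on the simplex of weights and Haar measure on $U(d)^r$. The decomposition of length $r$ is {\em generically unique} if \eqref{eq:dec} is unique for $\mu$-almost all $(p,U_1,\dots,U_r)$.
\end{definition}

\subsection{Previous results on mixed-unitary decompositions}
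Two Kraus representations of one channel span the same subspace of $M_d$ \cite{Choi}. Its dimension is the {\em Choi rank}. Buscemi \cite{Buscemi} showed that the mixed-unitary rank lies between the Choi rank and its square. Girard, Leung, Levick, Li, Paulsen, Poon, and Watrous \cite{Girard} sharpened the upper bound, introduced what we call strong uniqueness, and obtained the following condition.

\begin{proposition}[\cite{Girard}]\label{prop:girard}
If the products $U_j^*U_k$, $1\leq j,k\leq r$, span a space of dimension $r^2-r+1$, then \eqref{eq:dec} is strongly unique.
\end{proposition}

The hypothesis requires $r^2-r+1\leq d^2$, that is, $r\leq d$. We are not aware of a generic uniqueness result for $r>d$.

\subsection{Previous results on secant varieties}
After complexification, \eqref{eq:dec} is a point on a secant variety of the variety of conjugations $Y\mapsto gYg^{-1}$. Generic uniqueness for secant varieties can be certified by the tangential criterion of Chiantini and Ottaviani \cite{CO}, in the Hessian form used in \cite{COV}. That criterion must be checked separately for each $d$ and $r$, and we use it below.

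The general bound of Blomenhofer and Casarotti \cite{BC} shows that an invariant cone of dimension $n$ in an irreducible module of dimension $N$ has secant varieties of the expected dimension for $r\leq N/n-n$. In our problem $n=d^2$ and $N=D^2+1$, so a bound of this form is void. Massarenti and Mella \cite{MM} deduce uniqueness for $r$ terms from the expected dimension for $r+1$ terms. By Proposition \ref{prop:non} below, this route cannot reach $r=d^2-3$.

\subsection{Contributions of the paper}

\subsubsection{Results on generic uniqueness}
The first two results settle generic uniqueness for all $d$ and $r$.

\begin{proposition}\label{prop:main}
If $r\leq d^2-3$, then the decomposition of length $r$ is generically unique.
\end{proposition}

\begin{proposition}\label{prop:non}
If $r\geq d^2-2$, then for $\mu$-almost all $(p,U_1,\dots,U_r)$ the channel \eqref{eq:dec} has a continuum of decompositions of length $r$.
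\end{proposition}

The Choi isomorphism takes unitary conjugations to maximally entangled pure states. This gives an equivalent statement.

\begin{corollary}
A generic mixture of $r$ maximally entangled pure states on $\C^d\otimes\C^d$ determines these states and their weights, among all such mixtures with at most $r$ terms, if and only if $r\leq d^2-3$.
\end{corollary}

\begin{example}
A decomposition has $rd^2-1$ real parameters, and the unital channels lie in an affine space of dimension $D^2$. For $r=d^2-2$ there are only $D^2-2$ parameters, yet uniqueness fails. Thus the true threshold is one less than the parameter count suggests, in every dimension.
\end{example}

\subsubsection{Results on generic strong uniqueness}
If competing decompositions of arbitrary length are admitted, we still obtain a bound that is quadratic in $d$.

\begin{proposition}\label{prop:strong}
Let $d\geq3$ and $r\leq d^2/2$. For almost all $(U_1,\dots,U_r)$, every unitary matrix in $\spn\{U_1,\dots,U_r\}$ is a multiple of some $U_k$, and \eqref{eq:dec} is strongly unique for all weights.
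\end{proposition}

We do not claim that the bound $d^2/2$ is optimal for strong uniqueness.

\begin{example}
For a qutrit ($d=3$), Propositions \ref{prop:girard}, \ref{prop:strong}, and \ref{prop:main} allow at most $3$, $4$, and $6$ terms, respectively. For two qubits ($d=4$) the numbers are $4$, $8$, and $13$. For three qubits ($d=8$) they are $8$, $32$, and $61$.
\end{example}

\subsection{Organization of the paper}
Section \ref{sec:aux} reduces generic uniqueness to two conditions on functions that are singular at $r$ points. Section \ref{sec:cubic} contains the linear algebra needed to verify them. Propositions \ref{prop:main}, \ref{prop:non}, and \ref{prop:strong} are proved in Sections \ref{sec:main}, \ref{sec:non}, and \ref{sec:strong}, respectively.

\section{Auxiliary results from algebraic geometry}\label{sec:aux}

\subsection{Two conditions on singular functions}
Let $\mathcal F$ be a finite-dimensional space of holomorphic functions on a complex manifold of dimension $D$. A function is {\em singular} at a point if it vanishes there together with its first derivatives. For points $x_1,\dots,x_r$, let $\mathcal N(x)\subset\mathcal F$ consist of the functions that are singular at all of them. We consider the following conditions.
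\begin{itemize}
\item[(A)] The map sending $f\in\mathcal F$ to its values and gradients at $x_1,\dots,x_r$ has rank $r(D+1)$.
\item[(B$_k$)] No nonzero tangent vector at $x_k$ lies in the kernel of the Hessian of every $f\in\mathcal N(x)$.
\end{itemize}
Neither condition depends on local coordinates. Both persist when $\mathcal F$ is enlarged or a point other than $x_k$ is deleted. Where (A) holds, $\mathcal N(x)$ varies continuously with the data. Hence (A) and (B$_k$) together persist under small perturbations of the points and of a basis of $\mathcal F$.

\subsection{A criterion for generic uniqueness}
Let $G=PGL_d(\C)$, which has dimension $D$, and let $\Ad_g(Y)=gYg^{-1}$. From now on $\mathcal F$ denotes the space of functions on $G$ that are linear in $\Ad_g$. It is spanned by the products $\ell(g)\ell'(g^{-1})$, where $\ell$ and $\ell'$ are linear forms on $M_d$.

The next lemma adapts the criterion of \cite{CO,COV} to our setting. We give the proof, since we need it for a noncompact variety and for real parameters.

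\begin{lemma}\label{lem:crit}
Let $r\leq d^2$. Suppose that $\mathcal F$ satisfies {\rm(A)} and {\rm(B$_r$)} at some point of $G^r$. Then the decomposition of length $r$ is generically unique.
\end{lemma}

\begin{proof}
Conditions (A) and (B$_r$) define a Zariski open subset of the irreducible variety $G^r$. By symmetry, there is a nonempty Zariski open set $\mathcal U\subset G^r$ on which (A) and all (B$_k$) hold. We shrink it so that, on $\mathcal U$, the matrices $g_1,\dots,g_r$ are linearly independent, and so are their inverses.

Define $\varphi(p,g)=\sum_kp_k\Ad_{g_k}$ on $\C^r\times G^r$, and let $\Omega=(\C\setminus\{0\})^r\times\mathcal U$. On $\Omega$, the image of $d\varphi$ is the annihilator of $\mathcal N(g)$. It does not depend on $p$ and, by (A), has dimension $rd^2$. Hence $\varphi$ is an immersion on $\Omega$, and the Zariski closure $\sigma$ of its image has dimension $rd^2$. Let $Z\subset\sigma$ be the union of the singular locus of $\sigma$ and the Zariski closure of the image of the complement of $\Omega$. Then $\dim Z<rd^2$, so $\varphi^{-1}(Z)$ is a proper Zariski closed set.

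Suppose that $\varphi(p,g)=\varphi(q,h)\notin Z$. Both points belong to $\Omega$, and $\varphi$ is a local biholomorphism onto $\sigma$ near each of them. For $p'$ near $p$ we may therefore write
$$
\varphi(p',g)=\varphi(q(p'),h(p')),
$$
with $q(p')$ and $h(p')$ holomorphic. Comparing the tangent spaces of $\sigma$ gives $\mathcal N(h(p'))=\mathcal N(g)$. For each $f$ in this fixed space, differentiate the identity $df(h_k(p'))=0$ with respect to $p'$. The derivatives of $h_k(p')$ lie in the kernel of the Hessian of $f$, so they vanish by (B$_k$). Thus $h(p')=h$.

It follows that each $\Ad_{g_k}$ is a linear combination of the $\Ad_{h_j}$. Equivalently,
$$
g_k\otimes g_k^{-1}=\sum_jc_j\,h_j\otimes h_j^{-1}\quad\text{in }M_d\otimes M_d .
$$
The rank of the right-hand side is the number of nonzero $c_j$, and the rank of the left-hand side is $1$. So $g_k$ is one of the $h_j$. Hence $h$ is a permutation of $g$, and the weights agree by linear independence. Shorter decompositions are also excluded, because they correspond to zero weights.

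It remains to pass to real parameters. Some nonzero regular function vanishes on $\varphi^{-1}(Z)$. The anti-Hermitian traceless matrices are a real form of the traceless matrices. Therefore this function restricts to a nonzero real-analytic function on the connected manifold $\R_{>0}^r\times PU(d)^r$, and its zero set there has measure zero. Uniqueness is unaffected by a common scaling of the weights, so the same conclusion holds on the simplex.
\end{proof}

\section{Cubic forms on traceless matrices}\label{sec:cubic}
In this section $d\geq3$. Let $\g$ be the space of traceless matrices with the bilinear form $\ip XY=\tr XY$, and put $\pi(X)=X-(\tr X)I/d$. We write $Y\cdot Z$ for the product in the symmetric algebra of $\g$ and $X^{(k)}$ for a power in that algebra, whereas $X^2$ is the matrix square. Define a linear map
$$
\Psi:\Sym^3\g\to\Lambda^2\g,\qquad \Psi(X^{(3)})=X\wedge\pi(X^2).
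$$
We let $Y\otimes Z$ denote the operator $X\mapsto\ip ZXY$ on $\g$. We identify $Y\cdot Z$ with $\frac12(Y\otimes Z+Z\otimes Y)$ and $Y\wedge Z$ with $Y\otimes Z-Z\otimes Y$. Then $\Sym^2\g$ is the space of self-adjoint operators.

\subsection{A commutator equation}

\begin{lemma}\label{lem:comm}
There exist a subspace $E\subset\g$ of codimension $3$ and a nonzero $H\in E$ such that
\begin{itemize}
\item[\rm(i)] $\Psi$ is injective on $H\cdot\Sym^2E$;
\item[\rm(ii)] for every nonzero $Y\in E$ there is $N\in\g$ with $\Psi(H\cdot Y\cdot N)\notin\Psi(H\cdot\Sym^2E)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: Choice of $H$.}
Let $H=\operatorname{diag}(x_1,\dots,x_d)$ be traceless with distinct entries, and define the self-adjoint operator $JY=\frac12\pi(HY+YH)$ on $\g$. There is an orthogonal decomposition
$$
\g=\h\oplus\bigoplus_{\alpha}V_\alpha .
$$
Here $\h$ consists of the diagonal matrices, $\alpha=\{a,b\}$ runs over the pairs of distinct indices, and $V_\alpha$ is spanned by the matrix units in positions $(a,b)$ and $(b,a)$. We indicate components in $\h$ by the subscript $0$ and components in $V_\alpha$ by the subscript $\alpha$.

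The operator $J$ preserves $\h$ and acts on $V_\alpha$ as the scalar $\lambda_\alpha=(x_a+x_b)/2$. An eigenvalue $\theta$ of $J|_\h$ that differs from all $x_c$ satisfies $\sum_c(x_c-\theta)^{-1}=0$. At $\theta=\lambda_\alpha$ the terms $c=a,b$ cancel, and the remaining sum is generically nonzero because $d\geq3$. We can therefore fix $H$ such that the $\lambda_\alpha$ are distinct and none is an eigenvalue of $J|_\h$. Put
$$
h_\alpha=(\lambda_\alpha-J|_\h)^{-1}H .
$$

By induction, $J^kH$ equals $\pi(H^{k+1})$ plus a combination of $\pi(H),\dots,\pi(H^k)$. Hence $H,JH,\dots,J^{d-2}H$ form a basis of $\h$. In particular, $H$ is not an eigenvector of $J$, so no $h_\alpha$ is a multiple of $H$.

Choose $e\in\h$ with $\ip e{J^kH}=0$ for $0\leq k\leq d-3$ and $\ip e{J^{d-2}H}=1$. Put $e_i=J^ie$. The pairing of $e_i$ with $J^kH$ vanishes for $i+k<d-2$ and equals $1$ for $i+k=d-2$. Thus $e_0,\dots,e_{d-2}$ form a basis of $\h$, and $e_0,\dots,e_{d-3}$ form a basis of $\h\cap H^\perp$.

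{\bf Step 2: Structure of the kernel.}
Polarization gives
$$
3\Psi(H\cdot Y^{(2)})=H\wedge\pi(Y^2)+2Y\wedge JY .
$$
For $S=Y\otimes Y$ we have $Y\wedge JY=SJ-JS$. By linearity, every $S\in\Sym^2\g$ with $\Psi(H\cdot S)=0$ satisfies
\begin{equation}\label{eq:comm}
SJ-JS=H\otimes u-u\otimes H\quad\text{for some }u\in\g .
\end{equation}
We read \eqref{eq:comm} block by block. The blocks $S_{\alpha\beta}$ with $\alpha\neq\beta$ vanish, and the block from $\h$ to $V_\alpha$ is $u_\alpha\otimes h_\alpha$. Hence, for every $L\in\g$,
\begin{equation}\label{eq:root}
(SL)_\alpha=S_{\alpha\alpha}L_\alpha+\ip{h_\alpha}{L_0}u_\alpha .
\end{equation}
Next, pair \eqref{eq:comm} with $e_i$ and $e_j$, where $0\leq i,j\leq d-3$. This gives $\ip{e_i}{Se_{j+1}}=\ip{e_{i+1}}{Se_j}$. So the block $S_{00}$ is a Hankel form: there are numbers $s_0,\dots,s_{2d-4}$ with
\begin{equation}\label{eq:hankel}
\ip{e_i}{Se_j}=s_{i+j},\qquad 0\leq i,j\leq d-2 .
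\end{equation}

{\bf Step 3: Choice of $E$.}
Choose $f\in\h\cap H^\perp$ with $\ip{h_\alpha}f\neq0$ for all $\alpha$, which is possible because no $h_\alpha$ is a multiple of $H$. Let $v_\alpha,v'_\alpha$ be a basis of $V_\alpha$, and put
$$
L^1=e_0+\sum_\alpha v_\alpha,\qquad L^2=e_{d-3}+\sum_\alpha v'_\alpha,\qquad L^3=f,\qquad E=\{L^1,L^2,L^3\}^\perp .
$$
Then $E$ has codimension $3$ and contains $H$. For every $\alpha$, the three vectors
$$
w^j_\alpha=\bigl(L^j_\alpha,\ \ip{h_\alpha}{L^j_0}\bigr),\qquad j=1,2,3,
$$
form a basis of $V_\alpha\oplus\C$. By \eqref{eq:root}, $(SL^j)_\alpha=R_\alpha w_\alpha^j$, where $R_\alpha(v,t)=S_{\alpha\alpha}v+tu_\alpha$.

We record the following fact.
\begin{itemize}
\item[$(*)$] If a self-adjoint solution $S$ of \eqref{eq:comm} satisfies $SL^1=SL^2=0$ and $SL^3\in\h$, then $S$ is a multiple of $H\otimes H$.
\end{itemize}
Indeed, all $R_\alpha$ then vanish, so $S_{00}$ is the only block of $S$ that can be nonzero. Consequently $Se_0=Se_{d-3}=0$. By \eqref{eq:hankel}, $s_k=0$ for $0\leq k\leq d-2$ and for $d-3\leq k\leq 2d-5$. Only $s_{2d-4}$ remains, and it corresponds to $H\otimes H$.

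{\bf Step 4: Proof of (i).}
Let $S\in\Sym^2E$ and $\Psi(H\cdot S)=0$. Since $S$ annihilates $L^1,L^2,L^3$, it is a multiple of $H\otimes H$ by $(*)$. But $\Psi(H^{(3)})=H\wedge JH\neq0$, so $S=0$.

{\bf Step 5: Proof of (ii).}
Suppose that $Y\in E$ satisfies $\Psi(H\cdot Y\cdot N)\in\Psi(H\cdot\Sym^2E)$ for all $N$. Choose $N^i$ with $\ip{N^i}{L^j}=2\delta_{ij}$. There are operators $S^i\in Y\cdot N^i+\Sym^2E$ with $\Psi(H\cdot S^i)=0$, and they satisfy
$$
S^iL^j=\delta_{ij}Y,\qquad i,j=1,2,3 .
$$
Fix $\alpha$. The map $R_\alpha$ belonging to $S^i$ sends $w_\alpha^j$ to $\delta_{ij}Y_\alpha$. Linear combinations of the $S^i$ therefore realize $R_\alpha=\chi(\cdot)Y_\alpha$ for every linear form $\chi$ on $V_\alpha\oplus\C$. The restriction of $R_\alpha$ to $V_\alpha$ is a diagonal block of a self-adjoint operator. So $v\mapsto\chi(v)Y_\alpha$ is self-adjoint on $V_\alpha$ for every $\chi$. As $\dim V_\alpha=2$, this forces $Y_\alpha=0$.

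Thus $Y\in\h$. Now $(*)$ applies to $S^3$ and gives $Y=S^3L^3=0$.
\end{proof}

\subsection{Passing to a simplex}
Put $r=d^2-3$, so that $\dim E=r-1$. For a basis $X_1,\dots,X_{r-1}$ of $E$, let $X_r=0$ and
$$
\mathcal T=\spn\{(X_j-X_k)^{(3)}:1\leq j<k\leq r\},\qquad
\mathcal Q=\spn\{X_j^{(2)}:1\leq j<r\}.
$$

\begin{lemma}\label{lem:simplex}
The basis of $E$ can be chosen such that
\begin{itemize}
\item[\rm(i)] the $\binom r2$ bivectors $\Psi((X_j-X_k)^{(3)})$ are linearly independent;
\item[\rm(ii)] for every nonzero $S\in\mathcal Q$ there is $N\in\g$ with $\Psi(S\cdot N)\notin\Psi(\mathcal T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be a linear form on $E$ with $t(H)=1$, and let $E_0$ be its kernel. Start with a basis for which $t(X_1),\dots,t(X_r)$ are distinct. Contraction with $t$ maps $\Sym^kE$ onto $\Sym^{k-1}E$ with kernel $\Sym^kE_0$. It sends
$$
(X_j-X_k)^{(3)}\mapsto3t(X_j-X_k)(X_j-X_k)^{(2)},\qquad X_j^{(2)}\mapsto2t(X_j)X_j .
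$$
These images form bases of $\Sym^2E$ and $E$, respectively. Hence the $\binom r2$ cubes are linearly independent, $\mathcal T$ is a complement of $\Sym^3E_0$ in $\Sym^3E$, and $\mathcal Q$ is a complement of $\Sym^2E_0$ in $\Sym^2E$.

Let $A_\varepsilon$ fix $H$ and multiply $E_0$ by $\varepsilon$. It multiplies $\Sym^kE_0$ by $\varepsilon^k$. The complementary space $H\cdot\Sym^{k-1}E$ is spanned by eigenvectors with eigenvalues $\varepsilon^j$, $j<k$. Therefore, in the respective Grassmannians,
$$
A_\varepsilon\mathcal T\to H\cdot\Sym^2E,\qquad A_\varepsilon\mathcal Q\to H\cdot E\qquad(\varepsilon\to0).
$$
Properties (i) and (ii) say that the linear maps
$$
\mathcal T\to\Lambda^2\g\qquad\text{and}\qquad
\mathcal Q\to\operatorname{Hom}\bigl(\g,\Lambda^2\g/\Psi(\mathcal T)\bigr)
$$
are injective. Together these form an open condition on $(\mathcal T,\mathcal Q)$. It holds in the limit by Lemma \ref{lem:comm}, so it holds for the basis $A_\varepsilon X_j$ when $\varepsilon\neq0$ is small.
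\end{proof}

\section{Uniqueness and proof of Proposition \ref{prop:main}}\label{sec:main}
We first verify (A) and (B$_r$) for a space of polynomials. Let $\mathcal P_2$ be the space of polynomials of degree at most $2$ on $\g$. Let $\mathcal C$ be the space of cubic forms
$$
c(X)=\beta(X\wedge\pi(X^2)),\qquad\beta\in(\Lambda^2\g)^* .
$$
Viewed as linear forms on $\Sym^3\g$, the elements of $\mathcal C$ are exactly those that factor through $\Psi$. Put $\mathcal P=\mathcal P_2\oplus\mathcal C$.

The proof uses the fact that colliding double points impose one cubic condition for each edge of the simplex that they span. Galuppi and Mella \cite{GM} used this phenomenon for Waring decompositions.

\begin{lemma}\label{lem:poly}
Let $d\geq3$ and $r=d^2-3$. The space $\mathcal P$ satisfies {\rm(A)} and {\rm(B$_r$)} at the points $X_1,\dots,X_r$ of Lemma \ref{lem:simplex}.
\end{lemma}

\begin{proof}
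Let $\rho(f)\in\C^{r(D+1)}$ list the values and gradients of $f$ at these points.

{\bf Condition (A):}
A polynomial in $\mathcal P_2$ is singular at all $X_k$ if and only if it is a quadratic form on $\g/E$. These forms make up a space of dimension $6$. Since $r=D-2$,
\begin{equation}\label{eq:rank2}
\dim\rho(\mathcal P_2)=\binom{D+2}2-6=r(D+1)-\binom r2 .
\end{equation}
Let $f$ have degree at most $3$ and cubic part $c$, and let $w=X_k-X_j$. Restricting $f$ to the line through $X_j$ and $X_k$ gives
\begin{equation}\label{eq:edge}
\partial_wf(X_j)+\partial_wf(X_k)-2\bigl(f(X_k)-f(X_j)\bigr)=c(w).
\end{equation}
The left-hand sides of \eqref{eq:edge} are $\binom r2$ linear forms in $\rho(f)$. They vanish on $\rho(\mathcal P_2)$, and they are linearly independent on $\rho(\mathcal C)$ by Lemma \ref{lem:simplex}(i). Together with \eqref{eq:rank2}, this proves (A). It also shows that $\rho(\mathcal P_2)$ is exactly their common kernel.

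{\bf Condition (B$_r$):}
Suppose that $v\neq0$ lies in the kernel of the Hessian at $X_r=0$ of every $f\in\mathcal P$ with $\rho(f)=0$. Taking for $f$ the quadratic forms on $\g/E$, we see that $v\in E$. Write $v=\sum_{j<r}v_jX_j$ and put $S=\sum_{j<r}v_jX_j^{(2)}$. Then $S$ is a nonzero element of $\mathcal Q$.

By Lemma \ref{lem:simplex}(ii), there are $N\in\g$ and $c\in\mathcal C$ such that $c$ annihilates $\mathcal T$ and $c(S\cdot N)\neq0$. By \eqref{eq:edge}, $\rho(c)\in\rho(\mathcal P_2)$. So some $f\in\mathcal P$ with cubic part $c$ has $\rho(f)=0$. Let $B$ be its Hessian at $0$. For $j<r$,
$$
0=\partial_Nf(X_j)=B(X_j,N)+3c(X_j^{(2)}\cdot N).
$$
Hence $B(v,N)=-3c(S\cdot N)\neq0$, a contradiction.
\end{proof}

{\em Proof of Proposition \ref{prop:main}.}
For $d=2$ we have $r=1$, and the statement is trivial. Let $d\geq3$. Since (A) and (B$_r$) survive the deletion of other points, Lemma \ref{lem:crit} shows that it suffices to verify them for $\mathcal F$ when $r=d^2-3$.

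Use the coordinates $g=e^X$, $X\in\g$, near the identity of $G$. Let $\ell$ and $\ell'$ be linear forms on $M_d$ that vanish at $I$. The space $\mathcal F$ contains $1=\tr(gg^{-1})/d$, as well as the functions
\begin{align*}
\ell(g)\tr(g^{-1})/d&=\ell(X)+O(|X|^2),\\
-\ell(g)\ell'(g^{-1})&=\ell(X)\ell'(X)+O(|X|^3),\\
\ell(g)\ell'(g^{-1})-\ell'(g)\ell(g^{-1})&=\ell(X)\ell'(X^2)-\ell'(X)\ell(X^2)+O(|X|^4).
\end{align*}
The displayed leading terms, together with $1$, span $\mathcal P$. Hence there are a basis $P_1,\dots,P_m$ of $\mathcal P$, consisting of homogeneous polynomials, and functions $f_1,\dots,f_m\in\mathcal F$ such that
$$
\delta^{-\deg P_i}f_i(e^{\delta X})\to P_i(X)\qquad(\delta\to0),
$$
locally uniformly in $X$ and therefore also with derivatives.

By Lemma \ref{lem:poly}, for small $\delta\neq0$ the span of these rescaled functions satisfies (A) and (B$_r$) at $X_1,\dots,X_r$. The map $X\mapsto e^{\delta X}$ is a chart of $G$ on a ball containing these points. So $\spn\{f_1,\dots,f_m\}$, and with it $\mathcal F$, satisfies (A) and (B$_r$) at $e^{\delta X_1},\dots,e^{\delta X_r}$.
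\qquad\endproof

\section{Nonuniqueness and proof of Proposition \ref{prop:non}}\label{sec:non}
The ordered decompositions of length $r$, taken modulo phases, form a connected real-analytic manifold $\mathcal M$ of dimension $rd^2-1$. Let $\phi$ send a decomposition to its channel. Outside a set of measure zero, $d\phi$ has its maximal rank. If this rank is less than $\dim\mathcal M$, then by the constant rank theorem almost every point lies on a fiber of positive dimension. It therefore suffices to show that $d\phi$ has a nonzero kernel almost everywhere.

{\em Proof of Proposition \ref{prop:non}.}

{\bf Case $r\geq d^2-1$:}
A mixed-unitary channel is determined by its action on the traceless Hermitian matrices, which is given by a real $D\times D$ matrix. On the other hand, $\dim\mathcal M\geq D^2+D-1>D^2$.

{\bf Case $r=d^2-2$:}
Put $K_k=\sqrt{p_k}\,U_k$. We may assume that these matrices are linearly independent. Let $A$ be an anti-Hermitian $r\times r$ matrix with zero diagonal. For every real $t$, the matrices $K_k(t)=\sum_j(e^{tA})_{jk}K_j$ are Kraus operators of the same channel. Let $\dot K_k$ be the derivative at $t=0$, and put
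$$
T_k=\pi(K_k^*\dot K_k+\dot K_k^*K_k).
$$
These are traceless Hermitian matrices, and $\pi(\dot K_kK_k^*+K_k\dot K_k^*)=U_kT_kU_k^*$. Since $\sum_kK_k(t)^*K_k(t)$ and $\sum_kK_k(t)K_k(t)^*$ are constant,
\begin{equation}\label{eq:two}
\sum_kT_k=0,\qquad\sum_kU_kT_kU_k^*=0 .
\end{equation}

The linear dependencies among the $2D$ real equations \eqref{eq:two} correspond to traceless Hermitian matrices $B$ for which $U_k^*BU_k$ does not depend on $k$. Such a $B$ commutes with all $U_kU_1^*$. Generically, the space of these $B$ has dimension $\kappa=0$ if $r\geq3$, and $\kappa=1$ if $d=r=2$. Thus \eqref{eq:two} confines $(T_1,\dots,T_r)$ to a real space of dimension $(r-2)D+\kappa$.

The matrices $A$ form a real space of dimension $r(r-1)$, and for $r=D-1$ we have
$$
r(r-1)-(r-2)D=2>\kappa .
$$
So there is $A\neq0$ for which all $T_k$ vanish. This means that every $\dot K_k$ is tangent to the manifold of positive multiples of unitaries. The $\dot K_k$ therefore define a tangent vector of $\mathcal M$ in the kernel of $d\phi$. It is nonzero, because some $\dot K_k$ is not a multiple of $K_k$.
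\qquad\endproof

\section{Strong uniqueness and proof of Proposition \ref{prop:strong}}\label{sec:strong}
We call a tuple of unitaries {\em regular} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] For $j\neq k$, the eigenvalues $z_1,\dots,z_d$ of $U_j^*U_k$ have pairwise distinct products $z_az_b$, $a\leq b$.
\item[(R2)] For distinct $i,j,k$, only scalar matrices commute with both $U_iU_k^*$ and $U_jU_k^*$.
\end{itemize}
Each condition fails on a proper real algebraic subset, so the regular tuples form an open set of full measure.

\begin{lemma}\label{lem:sub}
Let $d\geq3$ and $s\geq3$. Let $(U_1,\dots,U_s)$ be regular, and let $X=\sum_kc_kU_k$ be unitary, with all $c_k\neq0$. Then, for these fixed $c_k$, the map $(U_1,\dots,U_s)\mapsto X^*X$ into the Hermitian matrices is a submersion at the given tuple.
\end{lemma}

\begin{proof}
Suppose that a Hermitian matrix $T\neq0$ is orthogonal to the image of the differential. Varying $U_k$ in the direction $U_k\xi$ gives
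$$
\operatorname{Re}\tr(c_kTX^*U_k\xi)=0\quad\text{for all anti-Hermitian }\xi .
$$
Hence $R_k=TW_k$ is Hermitian, where $W_k=(c_k/|c_k|)X^*U_k$ is unitary. From $R_kR_k^*=R_k^*R_k$ we obtain $T^2=W_k^*T^2W_k$. So $T^2$ commutes with every $W_jW_k^*$, which is a scalar multiple of $X^*U_jU_k^*X$. By (R2), $T^2$ is scalar, and after rescaling $T^2=I$.

Now $R_1$ and $R_2$ are involutions. Therefore $W_1^*W_2=R_1R_2$ is similar to its inverse $R_2R_1$. This matrix is a scalar multiple of $U_1^*U_2$, so the spectrum of $U_1^*U_2$ is invariant under $z\mapsto\gamma/z$ for some $\gamma$. Since $d\geq3$, this involution has at least two orbits on the spectrum. They give two different products $z_az_b$ equal to $\gamma$, contrary to (R1).
\end{proof}

{\em Proof of Proposition \ref{prop:strong}.}
We show that, for each $s$ with $2\leq s\leq r$, almost no $s$-tuple has a unitary linear combination $X=\sum_kc_kU_k$ with all $c_k\neq0$. We may restrict attention to regular tuples and assume that $c_1>0$.

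{\bf Case $s=2$:}
The equation $X^*X=I$ says that $\operatorname{Re}(\bar c_1c_2z)$ takes the same value at all eigenvalues $z$ of $U_1^*U_2$. A line meets the unit circle in at most two points, whereas (R1) gives $d\geq3$ distinct eigenvalues. So there is no solution.

{\bf Case $s\geq3$:}
By Lemma \ref{lem:sub}, the pairs $(c,U)$ with $U$ regular and $X^*X=I$ form a manifold of real dimension
$$
(2s-1)+sd^2-d^2<sd^2,
$$
where we used $2s\leq d^2$. Its projection to $U(d)^s$ has measure zero.

Applying both cases to all subtuples of $(U_1,\dots,U_r)$ proves the first assertion. The unitaries in any decomposition of $\Phi$ belong to $\spn\{U_1,\dots,U_r\}$, so each is a multiple of some $U_k$. The maps $\Ad_{U_k}$ are generically linearly independent, so the total weight of the multiples of $U_k$ equals $p_k$.
\qquad\endproof

\section{Conclusion}
A generic mixture of $r$ unitary conjugations on $M_d$ determines its terms and weights exactly when $r\leq d^2-3$. Uniqueness up to this threshold was obtained by degenerating the $r$ unitaries twice, first to the identity and then along one direction. In the limit, the problem splits into blocks of size $2$ and a single Hankel block. Two questions remain open. We do not know for which $r$ between $d^2/2$ and $d^2-3$ strong uniqueness holds generically, and our argument does not provide an efficient algorithm for computing the decomposition.

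\begin{thebibliography}{99}

\bibitem{BC} A.~Taveira Blomenhofer and A.~Casarotti, {\em Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{Buscemi} F.~Buscemi, {\em On the minimum number of unitaries needed to describe a random-unitary channel}, Phys. Lett. A, 360 (2006), pp.~256--258.

\bibitem{CO} L.~Chiantini and G.~Ottaviani, {\em On generic identifiability of 3-tensors of small rank}, SIAM J. Matrix Anal. Appl., 33 (2012), pp.~1018--1037.

\bibitem{COV} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, {\em An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl., 35 (2014), pp.~1265--1287.

\bibitem{Choi} M.-D.~Choi, {\em Completely positive linear maps on complex matrices}, Linear Algebra Appl., 10 (1975), pp.~285--290.

\bibitem{GM} F.~Galuppi and M.~Mella, {\em Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math., 757 (2019), pp.~279--308.

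\bibitem{Girard} M.~Girard, D.~Leung, J.~Levick, C.-K.~Li, V.~Paulsen, Y.~T.~Poon, and J.~Watrous, {\em On the mixed-unitary rank of quantum channels}, Comm. Math. Phys., 394 (2022), pp.~919--951.

\bibitem{GW} M.~Gregoratti and R.~F.~Werner, {\em Quantum lost and found}, J. Modern Opt., 50 (2003), pp.~915--933.

\bibitem{LS} L.~J.~Landau and R.~F.~Streater, {\em On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl., 193 (1993), pp.~107--127.

\bibitem{LW} C.~D.-Y.~Lee and J.~Watrous, {\em Detecting mixed-unitary quantum channels is NP-hard}, Quantum, 4 (2020), article 253.

\bibitem{MM} A.~Massarenti and M.~Mella, {\em Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\end{thebibliography}
\end{document}
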